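\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{prob}[lemma]{Problem}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand\cp{\sim_{p}}
\newcommand\cn{\sim_{\mathfrak n}}
\newcommand\W{\mathcal W}
\newcommand\Q{\mathcal Q}
\newcommand\K{\mathcal K}
\newcommand\Vl{\mathcal V_{\ell}}
\newcommand\Vr{\mathcal V_{r}}
\newcommand\Pop{P^{\mathrm{op}}}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}
\newcommand\ba{\mathbf a}
\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}

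\title{Primary Conjugacy in Varieties and Quasivarieties of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two elements of a semigroup are primarily conjugate if they have the form $uv$ and $vu$. Ara\'ujo, Kinyon, Konieczny and Malheiro proved that this relation is transitive in the variety $\W$ of epigroups in which every product lies in a subgroup, and asked where else it is transitive. We answer this for every class of semigroups or epigroups closed under subalgebras and finite direct products, and so for all varieties, pseudovarieties and quasivarieties. Transitivity holds exactly when the class is contained in $\W$ or satisfies $xy=uv\Rightarrow yx=vu$. More generally, for each such class we compute the number of steps needed to reach the transitive closure: it is $0$, $1$, $2$, $3$ or $\infty$. We also extend the transitivity theorem to a larger class that is not closed under products, and we solve the corresponding problems for regular semigroups and, as regards transitivity, for variants.

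\smallskip
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 20M07, 20M10, 20M17, 08C15.
\end{abstract}

\section{Introduction and preliminaries}\label{sint}

Two elements of a group are conjugate exactly when they can be written as $uv$ and $vu$. This condition makes sense in any semigroup, but there it need not be transitive. We determine the varieties and quasivarieties in which it is transitive, and we measure the failure of transitivity in all the others.

We first fix notation; see \cite{Ho} for semigroups and \cite{Sh} for epigroups. We write $S^1$ for the semigroup $S$ with a new identity adjoined, $S^k$ for the ideal of all products of $k$ elements, and $S^{\times k}$ for the $k$th direct power. An element is \emph{completely regular} if it lies in a subgroup. The \emph{index} of $a$ is the least $m$ such that $a^m$ is completely regular, or $\infty$ if there is no such $m$. If the index $m$ is finite, then $a^\omega$ is the identity of the maximal subgroup containing $a^m$, and the \emph{pseudo-inverse} $a'$ is the inverse of $aa^\omega$ in that subgroup. Then $a^\omega=aa'=a'a$, $a'=a(a')^2$ and $a''=aa^\omega$, and $a$ is completely regular if and only if $a=a''$.

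An \emph{epigroup} is a semigroup whose elements all have finite index. A \emph{subepigroup} is a subsemigroup closed under $a\mapsto a'$, and a \emph{divisor} is a homomorphic image of a subepigroup. Homomorphisms preserve pseudo-inverses, and one-sided ideals are subepigroups. Periodic semigroups are epigroups, and all their subsemigroups are subepigroups. We denote by $\gen X$ the subepigroup generated by $X$. The epigroup $\gen a$ is commutative, and $a^\omega$ is its only idempotent.

\emph{Primary conjugacy} on a semigroup $S$ is the relation
\[
a\cp b\iff \exists_{u,v\in S^1}\ a=uv\text{ and }b=vu,
\]
and $\cp^*$ is its transitive closure. A \emph{walk} of length $l\ge0$ is a sequence $a_0,\dots,a_l$ in which each pair $(a_{i-1},a_i)$ has the form $(uv,vu)$ with $u,v\in S$. The \emph{distance} between two $\cp^*$-related elements is the least length of a walk joining them. Let $\delta(S)$ be the supremum of these distances, and for a class $\K$ let $\delta(\K)=\sup_{S\in\K}\delta(S)$. Thus $\delta(S)=0$ means that $S$ is commutative, and $\delta(S)\le1$ means that $\cp$ is transitive. Cain and Malheiro \cite{CM} studied this number for the plactic monoid and its relatives.

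Primary conjugacy is transitive in free semigroups \cite{La}, and Kudryavtseva \cite{Ku} proved it transitive in completely regular semigroups. Ara\'ujo, Kinyon, Konieczny and Malheiro \cite[Thm.~4.15]{AKKM} extended her theorem to the variety of epigroups
\[
\W:\quad xy=(xy)'',
\]
which consists of the semigroups in which every product is completely regular. They deduced transitivity in variants of completely regular semigroups, and asked for further classes and ultimately for a classification \cite[Problem~6.3]{AKKM}. Since then, Borralho and Kinyon \cite{BK} have shown that variants of members of $\W$ lie in $\W$. Borralho \cite{Bo} has proved transitivity in semigroups that satisfy $xy\in\{yx,(xy)^m\}$ for some $m>1$, and Liu and Wang \cite{LW} have treated regular $\omega$-semigroups. Jack \cite{Ja} has found a subsemigroup of a group in which transitivity fails.

Our classification involves three more classes. Let $\Q$ be the class of semigroups, and $\Vl$ and $\Vr$ the classes of epigroups, defined by
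\[
\Q:\quad xy=uv\implies yx=vu,\qquad\qquad \Vl:\quad xy=x''y,\qquad\qquad \Vr:\quad xy=xy''.
\]
Call a nonempty class of epigroups \emph{closed} if it is closed under isomorphisms, subepigroups and finite direct products. Our main result, Theorem~\ref{tmain}, gives $\delta(\K)$ for every closed class $\K$, as shown in Table~\ref{tab}. In particular, $\W$ is the largest noncommutative variety in which $\cp$ is transitive. Moreover, if any fixed number of steps suffices throughout a closed class, then three steps suffice.

\begin{table}[h]
\centering
\begin{tabular}{lc}
\hline
The closed class $\K$ & $\delta(\K)$\\ \hline
is commutative & $0$\\
is not commutative, and lies in $\W$ or in $\Q$ & $1$\\
lies in $\Vl$ or in $\Vr$ but not in $\W$, and satisfies $x''y''=y''x''$ & $2$\\
lies in $\Vl$ or in $\Vr$ but not in $\W$, and does not satisfy $x''y''=y''x''$ & $3$\\
lies in none of $\W$, $\Q$, $\Vl$, $\Vr$ & $\infty$\\ \hline
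\end{tabular}
\caption{The number of steps from $\cp$ to $\cp^*$}\label{tab}
\end{table}

In \S\ref{snat}, we prove transitivity in a class that properly contains both $\W$ and Borralho's class, and we characterize the epigroups in it. In \S\ref{spow}, we show that an epigroup lies in $\W$ or $\Q$ if and only if $\cp$ is transitive in all subepigroups of its fourth direct power, and that the exponent $4$ is optimal. In \S\ref{sclo}, we establish Table~\ref{tab} and its counterpart for arbitrary semigroups. In \S\ref{sreg}, we compute $\delta$ for classes of regular semigroups, and in \S\ref{svar} we find the closed classes all of whose variants have transitive $\cp$. All our necessary conditions assume transitivity in some semigroups constructed from the given one. We do not classify individual semigroups without such an assumption; \S\ref{spro} collects questions in that direction.

We will use the following known results.

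\begin{prop}\label{pknown}
Let $S$ be a semigroup and let $a,b\in S$ be completely regular.
\begin{enumerate}
\item If $a\cp^*b$, then $a\cp b$ \textup{\cite[Thm.~1]{Ku}}.
\item If $a\cp b$, then $ag=gb$, $bh=ha$, $gh=a^\omega$ and $hg=b^\omega$ for some $g,h\in S^1$ \textup{\cite[Thm.~4.5]{AKKM}}.
\item If $a=uv$ and $b=vu$, then $a^\omega u=ub^\omega$ and $b^\omega v=va^\omega$ \textup{\cite[Lem.~4.1 and (4.2)]{AKKM}}.
\end{enumerate}
\end{prop}

The next facts are standard.

\begin{lemma}\label{lbas}
Let $S$ be an epigroup and let $a,b\in S$.
\begin{enumerate}
\item If $a=paq$ with $p,q\in S^1$, then $a=p^\omega a=aq^\omega$.
\item If $a\in S^1abS^1$, then $a\in abS^1$. Dually, if $a\in S^1baS^1$, then $a\in S^1ba$.
\item The element $a$ is completely regular if and only if $a\in S^1a^2S^1$.
\item If $S=\gen X$, then $S^k=X^kS^1$ for all $k\ge1$. In particular, $S=X\cup S^2$.
\end{enumerate}
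\end{lemma}
\noindent In (4), the left side for $k=1$ is to be read as $S$.
\begin{proof}
Part (1) follows from $a=p^maq^m$ with $m$ large. If $a=pa(bq)$, then $a=a(bq)^\omega\in abS^1$, which gives (2). If $a\in S^1a^2S^1$, then $a=a\cdot a\cdot q$ for some $q\in S^1$ by (2), so $a=a^\omega a=a''$ by (1). The converse in (3) is clear. Finally, $XS^1$ is a right ideal containing $X$, hence a subepigroup, so $S=XS^1$. Now (4) follows by induction.
\end{proof}

Four small semigroups will recur. The semigroups $C$ and $P$ have elements $e,n,0$, where $0$ is a zero, $e^2=e$, $en=n$ and $n^2=0$. In $C$ we have $ne=n$, and in $P$ we have $ne=0$. The dual of $P$ is $\Pop$. Finally, $N=\{\alpha,\beta,\gamma,0\}$ has $\alpha\beta=\beta\alpha=\gamma$ and all other products equal to $0$.

\section{Primary conjugacy and natural conjugacy}\label{snat}

The aim of this section is to extend the transitivity theorem beyond $\W$. We do so by comparing $\cp$ with the relation
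\[
a\cn b\iff\exists_{g,h\in S^1}\ ag=gb,\ bh=ha,\ hag=b\text{ and }gbh=a.
\]
Konieczny \cite{Ko} introduced this relation and showed that it is an equivalence on every semigroup. It is called \emph{natural conjugacy} in \cite{ABKKMM}. It is contained in $\cp$, because $a=g\cdot bh$ and $bh\cdot g=hag=b$.

\begin{defi}\label{dtame}
A pair $(x,y)$ of elements of a semigroup is \emph{tame} if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $xy=yx$;
\item $xy$ and $yx$ are completely regular;
\item $x$ has finite index and $x^\omega$ is a two-sided identity for both $xy$ and $yx$;
\item $y$ has finite index and $y^\omega$ is a two-sided identity for both $xy$ and $yx$.
\end{enumerate}
A semigroup is \emph{tame} if all its pairs are tame.
\end{defi}

\begin{theorem}\label{ttame}
If $(x,y)$ is a tame pair, then $xy\cn yx$. Hence in every tame semigroup, $\cp$ coincides with $\cn$ and is transitive.
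\end{theorem}
\begin{proof}
Put $a=xy$ and $b=yx$. Case (a) is trivial. In case (b), take $g,h$ from Proposition~\ref{pknown}(2). Then $hag=hgb=b$ and $gbh=agh=a$. In case (c), take $g=x''$ and $h=x'$, so that $gh=hg=x^\omega$. Then $hag=x^\omega yxx^\omega=b$, and therefore
\[
gbh=x^\omega ax^\omega=a,\qquad gb=x^\omega ag=ag,\qquad bh=hax^\omega=ha.
\]
Case (d) is symmetric.
\end{proof}

\begin{example}
Members of $\W$ and of Borralho's class are tame, by (a) and (b) alone. If $G$ is a nonabelian group, then $G\times C$ belongs to neither class, since $(g,e)(h,n)$ is not completely regular and may differ from $(h,n)(g,e)$. However, $G\times C$ is tame. A pair satisfies (c) or (d) if one of its members has second entry $e$, and it satisfies (b) otherwise.
\end{example}

The next theorem shows that, for epigroups, the four cases of Definition~\ref{dtame} arise intrinsically. Let $Y=\{i,j,0\}$ be the semilattice with $ij=0$.

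\begin{theorem}\label{tchar}
Let $S$ be an epigroup. The following are equivalent:
\begin{enumerate}
\item $S$ is tame;
\item $\cp\,=\,\cn$ in every divisor of $S$;
\item $\cp$ is transitive in every divisor of $S\times Y$;
\item in every divisor of $S$ with zero, $xy=0$ implies $yx=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Tameness passes to divisors. It also passes from $S$ to $S\times Y$, since every pair in $Y$ satisfies all of (a)--(d). Thus (1) implies (2) and (3), by Theorem~\ref{ttame}. Since the $\cn$-class of a zero is a singleton, (2) implies (4).

Suppose that (4) fails, say $xy=0\ne yx$ in a divisor $D$. Factor $D\times Y$ by the ideal of pairs having a zero entry. In the quotient, $(yx,i)\cp0\cp(yx,j)$. All factors of $(yx,i)$ have second entry $i$, so $(yx,i)\not\cp(yx,j)$. Hence (3) implies (4).

Now assume (4). Let $x,y\in S$ be such that $a=xy$ and $b=yx$ are distinct, and put $T=\gen{x,y}$. Applying (4) to $T/T^1aT^1$ and to $T/T^1bT^1$, we see that $a$ and $b$ generate the same ideal $I$ of $T$.

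Suppose first that $a\in I^2$. In $T/T^1a^2T^1$ we have $a\cdot at=0$, and hence $ata=0$, for all $t\in T^1$. Thus $I^2\subseteq T^1a^2T^1$, so $a$ is completely regular by Lemma~\ref{lbas}(3). As $b\in T^1aT^1\subseteq I^2$, the same applies to $b$, and (b) holds.

Suppose next that $a\notin I^2$. The sets $\gen x\gen y$ and $\gen y\gen x$ lie in $I$, so $T=\gen x\cup\gen y\cup I$. Take any $p,q,r,s\in T^1$ with $a=pbq$ and $b=ras$. Then
\begin{equation}\label{estab}
a=(pr)a(sq)\quad\text{and}\quad b=(rp)b(qs).
\end{equation}
Since $a\notin I^2$, neither $pr$ nor $sq$ lies in $I$. Hence $p$ and $r$ both lie in $\gen x^1$ or both lie in $\gen y^1$, and the same is true of $q$ and $s$. As $a\ne b$, we have $p\ne1$ or $q\ne1$. By \eqref{estab} and Lemma~\ref{lbas}(1), one of $x^\omega,y^\omega$ is therefore a common left identity or a common right identity for $a$ and $b$.

By symmetry and duality, we may assume that $x^\omega$ is a common left identity. Then $b=x^\omega yx=x'ax$, so we can repeat the argument with $r=x'$ and $s=x$. This gives $sq,qs\in\gen x$. By \eqref{estab}, $x^\omega$ is also a common right identity, and (c) holds.
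\end{proof}

\section{Conjugacy in direct powers}\label{spow}

We now turn to a converse of the transitivity theorem for $\W$. It must allow for $\Q$. If $S\in\Q$, then $xy\mapsto yx$ is a well-defined involution of $S^2$, so every $\cp^*$-class has at most two elements and $\cp$ is transitive. The class $\Q$ contains all commutative semigroups and some others, such as the five-element semigroup $\{u,v,uv,vu,0\}$ whose only nonzero products are $u\cdot v$ and $v\cdot u$.

We start with two lemmas on divisors. The second is a version, for a single epigroup, of known results on varieties \cite[Prop.~2.12 and Lem.~2.13]{GV}, and the last paragraph of its proof uses the same idea.

\begin{lemma}\label{lidem}
Let $T=\gen X$ with $X$ finite, and suppose that $T^k=T^{k+1}$, where $k\ge2$. Then each element of $X^k$ has the form $pfq$, where $p,f,q\in T$ and $f$ is idempotent.
\end{lemma}
\begin{proof}
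By Lemma~\ref{lbas}(4), $X^k\subseteq T^{k+1}=X^kT$. Starting from $w_0\in X^k$, we can thus write $w_i=w_{i+1}t_i$ with $w_{i+1}\in X^k$ and $t_i\in T$ for all $i\ge0$. Since $X^k$ is finite, some $w_i$ recurs, so $w_i=w_it$ for some $t\in T$. Then $w_i=w_it^\omega t^\omega$, and $w_0\in w_iT^1$.
\end{proof}

\begin{lemma}\label{ldiv}
Let $S$ be an epigroup and $k\ge2$. If some element of $S^k$ is not completely regular, then $S$ has as a divisor $C$, $P$, $\Pop$, or a semigroup $D$ with zero such that $D^k\ne\{0\}=D^{k+1}$.
\end{lemma}
\begin{proof}
Suppose that $w=x_1\cdots x_k$ is not completely regular, and let $T=\gen{x_1,\dots,x_k}$. If $T^k\ne T^{k+1}$, take $D=T/T^{k+1}$. Otherwise $w=pfq$ as in Lemma~\ref{lidem}. If $pf$ is completely regular, then $(pf)^\omega w=w$. If it is not, note that $pf\cdot f=pf$. Up to duality, we therefore have an idempotent $e$ and an element $a=ea$ that is not completely regular. If $ae$ is not completely regular, we replace $a$ with $ae$. So we may assume that $ae=a$ or that $ae$ is completely regular.

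Let $U=\gen{e,a}$ and $I=U^1a^2U^1$. Then $a\notin I$ by Lemma~\ref{lbas}(3), and so $e\notin I$. If $ae$ is completely regular, then $ae\in I$, because $(ae)^2=a^2e$. Since also $a'\in I$, we get $U=\{e,a\}\cup I$, and $U/I$ is isomorphic to $C$ or $P$.
\end{proof}

The next lemma extracts equations from transitivity, in the manner of a Mal'cev condition.

\begin{lemma}\label{lkey}
Let $R$ and $S$ be epigroups with $R\notin\Q$. If $\cp$ is transitive in every subepigroup of $R\times S$, then every divisor of $S$ satisfies
\begin{equation}\label{ekey}
\forall_{x,y}\ \exists_{s,t\in\gen{x,y}}\quad xy=st=ts.
\end{equation}
\end{lemma}
\begin{proof}
Choose $x_0,y_0,u_0,v_0\in R$ with $y_0x_0=u_0v_0$ and $x_0y_0\ne v_0u_0$. Given $x,y\in S$, let $U$ be the subepigroup generated by
\[
\bx=(x_0,x),\quad \by=(y_0,y),\quad \bu=(u_0,y),\quad \bv=(v_0,x).
\]
Then $\bx\by\cp\by\bx=\bu\bv\cp\bv\bu$ in $U$, and $\bx\by\ne\bv\bu$. By transitivity, $\bx\by=\mathbf{st}$ and $\bv\bu=\mathbf{ts}$ for some $\mathbf s,\mathbf t\in U$. The second entries of these equations give \eqref{ekey} in $S$. This property clearly passes to divisors.
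\end{proof}

Give the elements $e,n,0$ of $C$ the \emph{weights} $0,1,\infty$, respectively. In a direct product $S\times C^{\times k}$, the weight of a tuple is the sum of the weights of its last $k$ entries. The weight of a product is at least the sum of the weights of its factors. By Lemma~\ref{lbas}(4), in a subepigroup generated by tuples of weight $1$, every element other than a generator has weight at least $2$.

\begin{theorem}\label{tfour}
Let $S$ be an epigroup. The following are equivalent:
\begin{enumerate}
\item $S\in\W$ or $S\in\Q$;
\item $\cp$ is transitive in every subepigroup of every finite direct power of $S$;
\item $\cp$ is transitive in every subepigroup of $S^{\times4}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both $\W$ and $\Q$ are closed under subepigroups and finite direct products, and $\cp$ is transitive in their members. Thus (1)$\implies$(2)$\implies$(3).

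Assume (3), and suppose that $S\notin\W$ and $S\notin\Q$. By Lemma~\ref{lkey}, every divisor of $S^{\times3}$ satisfies \eqref{ekey}. Since $S\notin\Q$, there are $x,y\in S$ with $xy\ne yx$. Since $S\notin\W$, it has one of the divisors in Lemma~\ref{ldiv} with $k=2$. We exclude them in turn.

In $P$, the only factorization of $n$ is $e\cdot n$, and $ne\ne n$. So $P$ fails \eqref{ekey}, and so does $\Pop$.

Suppose that $C$ is a divisor. Apply \eqref{ekey} to $\bx=(x,n,e)$ and $\by=(y,e,n)$ in $S\times C\times C$. As $\bx\by=(xy,n,n)$ has weight $2$, the elements $s,t$ are generators, and so $\{s,t\}=\{\bx,\by\}$. Then $st=ts$ gives $xy=yx$, a contradiction.

Finally, suppose that $D$ is a divisor with $D^3=\{0\}$ and $cd\ne0$ for some $c,d\in D$. Apply \eqref{ekey} to $\bx=(x,c,c)$ and $\by=(y,d,0)$ in $S\times D\times D$. The second entry of $\bx\by=(xy,cd,0)$ is nonzero, so $s$ and $t$ are not products. Hence $s,t\in\{\bx,\by\}$, and since they commute, $s=t$. The last two entries of $\bx^2$ agree, so $s=t=\by$, and therefore $xy=y^2$. The same argument for the pair $(y,c,0)$, $(x,d,d)$, whose product is $(yx,cd,0)$, gives $s=t=(y,c,0)$. Thus $yx=y^2=xy$, a contradiction.
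\end{proof}

\begin{example}\label{efour}
The exponent $4$ cannot be lowered. Let $G$ be the quaternion group, with identity $f$. Let $S=G\cup\{e,n\}$, where $e$ is the identity of $S$, $n^2=f$, and $ng=gn=g$ for $g\in G$. (This is a copy of a subsemigroup of $G\times C$.) We have $S\notin\W$ because $n=en$. We have $S\notin\Q$ because $gh=e\cdot gh$ would otherwise force $hg=gh$ for all $g,h\in G$. The $\cp^*$-classes of $S$ are $\{e\}$, $\{n\}$ and the conjugacy classes of $G$, and each has at most two elements.

Let $U$ be a subsemigroup of $S^{\times3}$ and let $A$ be a $\cp^*$-class of $U$. All members of $A$ have their entries $e$ in the same positions, and likewise their entries $n$. If they have at most one entry in $G$, then $|A|\le2$. Otherwise, we claim that every pair $(x,y)$ in $U$ with $xy\in A$ is tame. If $n$ does not occur in $xy$, then (b) holds. If it does, then $x$ or $y$, say $x$, has $e$ in that position. The other two entries of $x^\omega$ lie in $\{e,f\}$ and act as identities on $G$, so (c) holds. By Theorem~\ref{ttame}, $A$ is then a single $\cn$-class. In either case, any two members of $A$ are $\cp$-related. Thus $\cp$ is transitive in every subsemigroup of $S^{\times3}$.
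\end{example}

\section{Conjugacy in closed classes}\label{sclo}

In this section, we prove the main theorem. We first show how the semigroup $N$ produces large distances, without any use of quotients.

\begin{lemma}\label{llong}
Let $R\notin\Q$, and let $T$ be a semigroup with a homomorphism $\phi$ onto $N$. For every $l\ge1$, some finite direct product of copies of $R$ and $T$ has a subsemigroup $U$ with $\delta(U)\ge l$. If $R$ and $T$ are epigroups, then $U$ can be chosen to be a subepigroup.
\end{lemma}
\begin{proof}
Call a sequence of pairs $(p_1,q_1),\dots,(p_l,q_l)$ in a semigroup a \emph{ladder} if, for $1\le i<l$,
\[
q_ip_i=q_{i+1}p_{i+1}\quad(i\text{ odd}),\qquad p_iq_i=p_{i+1}q_{i+1}\quad(i\text{ even}).
\]
Its \emph{vertices} are $a_0=p_1q_1$ and, for $1\le i\le l$, the elements $a_i=q_ip_i$ ($i$ odd) and $a_i=p_iq_i$ ($i$ even). Thus $\{a_{i-1},a_i\}=\{p_iq_i,q_ip_i\}$, and the vertices form a walk. We say that a sequence \emph{switches at $r$} from one pair to another if its first $r$ terms equal the former pair and its remaining terms equal the latter.

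Choose $u,v,z\in T$ with $u\phi=\alpha$, $v\phi=\beta$ and $z\phi=0$. Choose $g,h,g_1,h_1\in R$ with $gh=g_1h_1$ and $hg\ne h_1g_1$. The following finitely many sequences are ladders, where $r$ ranges over $1,\dots,l-1$:
\begin{enumerate}[label=(\roman*)]
\item the constant sequence $(u,v)$ in $T$;
\item a constant sequence $(x,y)$ in $R$, where $xy\ne yx$;
\item the sequence in $R$ that switches at $r$ from $(g,h)$ to $(g_1,h_1)$ if $r$ is even, and from $(h,g)$ to $(h_1,g_1)$ if $r$ is odd;
\item the two sequences in $T$ that switch at $r$, in either direction, between $(u,zv)$ and $(uz,v)$ if $r$ is even, and between $(u,vz)$ and $(zu,v)$ if $r$ is odd.
\end{enumerate}
Taking one direct factor for each of them, we obtain a ladder $(\bp_i,\bq_i)$ in the direct product, with vertices $\ba_0,\dots,\ba_l$. Let $U$ be the subsemigroup, or in the epigroup case the subepigroup, generated by all $\bp_i$ and $\bq_i$. Every element of $U\setminus U^2$ is one of these generators.

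The vertices are distinct. Indeed, let $i<j$. If $j-i$ is odd, then $\ba_i$ and $\ba_j$ differ in coordinate (ii). If $j-i$ is even, then in coordinate (iii) with $r=i+1$ they equal $hg$ and $h_1g_1$, respectively.

Now suppose that $\ba_i=st$ with $s,t\in U$. Project to coordinate (i) and apply $\phi$. The image of $\ba_i$ is $\gamma$, so the images of $s,t$ are $\alpha,\beta$ in some order. These are not products in $N$, so $\{s,t\}=\{\bp_j,\bq_k\}$ for some $j,k$. If $j\ne k$, then one of the two ladders (iv) with $r=\min(j,k)$ has $p_j=u$ and $q_k=v$. In that coordinate, $\phi$ sends $st$ to $\gamma$, but it sends every vertex to $0$. Hence $j=k$, and so $\{st,ts\}=\{\ba_{j-1},\ba_j\}$.

Thus one step of a walk in $U$ can lead from $\ba_i$ only to $\ba_{i-1}$ or $\ba_{i+1}$. The distance from $\ba_0$ to $\ba_l$ is therefore $l$.
\end{proof}

For varieties of semigroups, the following lemma goes back to Golubov and Sapir \cite{GS}. For varieties of epigroups, it is due to Gusev and Vernikov \cite[Cor.~1.3]{GV}. We include a proof because only finite products are available here.

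\begin{lemma}\label{ldeg}
Let $\K$ be a closed class. If $N$ is not a divisor of any member of $\K$, then $\K$ is contained in one of $\W$, $\Vl$, $\Vr$.
\end{lemma}
\begin{proof}
The class $\mathcal D$ of divisors of members of $\K$ is closed under divisors and finite direct products, and $N\notin\mathcal D$. The subsemigroup of $C\times C$ generated by $(n,e)$ and $(e,n)$ maps onto $N$, so $C\notin\mathcal D$.

Suppose that $D\in\mathcal D$ has $D^3=\{0\}$ and $cd\ne0$. Replacing $D$, $c$, $d$ with $D\times D$, $(c,d)$, $(d,c)$, we may assume that also $dc\ne0$. Put $u=(c,c,0)$ and $v=(d,0,d)$ in $D^{\times3}$. The sets $\{u\}$, $\{v\}$, $\{uv,vu\}$ and $\{u^2,v^2,0\}$ partition $\gen{u,v}$, and they are the fibres of a homomorphism onto $N$. So there is no such $D$. Considering $T/T^3$, we conclude that $T^2=T^3$ for all $T\in\mathcal D$.

If neither $P$ nor $\Pop$ is in $\mathcal D$, then $\K\subseteq\W$ by Lemma~\ref{ldiv}. Suppose that $P\in\mathcal D$. For $x,y\in S\in\K$, put $\bx=(x,e)$, $\by=(y,n)$ and $T=\gen{\bx,\by}\subseteq S\times P$. By Lemma~\ref{lidem}, $\bx\by=pfq$ with $p,f,q\in T$ and $f$ idempotent. The second entry of $\bx\by$ is $n$, so $p$ and $f$ have second entry $e$. Now $T=\gen\bx\cup T^1\by T^1$, and no element of $T^1\by T^1$ has second entry $e$. Hence $p,f\in\gen\bx$, so $f=\bx^\omega$ commutes with $p$. It follows that $\bx^\omega\bx\by=\bx\by$, and so $x''y=xy$. Thus $\K\subseteq\Vl$. Dually, $\Pop\in\mathcal D$ implies $\K\subseteq\Vr$.
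\end{proof}

The remaining lower bounds, here and in \S\ref{sreg}, come from a single construction. For a completely regular element $c$, let $G_c$ be the cyclic group that it generates.

\begin{lemma}\label{lglue}
Let $I=I^2$ be an ideal of a semigroup $S$. Let $a\in S$ and $m\ge1$ be such that $a^m\notin I$ and $a\cp^*b$ for some $b\in I$. Let $c\cp d$ be completely regular elements of a semigroup $R$. Then
\[
U=(S\times I\times G_c)\cup(I\times S\times G_d)\cup(I\times I\times R)
\]
is a subsemigroup of $S\times S\times R$ with $\delta(U)\ge2m$. If $c\ne d$, then $\delta(U)\ge2m+1$.
\end{lemma}
\begin{proof}
Each of the three sets is a subsemigroup, and a product of elements from two different sets lies in the third set listed. So $U$ is a subsemigroup.

Write $b=st$ with $s,t\in I$, and fix a walk from $a$ to $b$ in $S$. Alternating between $st$ and $ts$ gives a walk of the same length in $I$ from some $k\in\{st,ts\}$ to $b$. Constant sequences in $G_c$ and $G_d$ are walks. Hence, in $U$,
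\[
(a,k,c)\cp^*(b,b,c)\cp(ts,ts,d)\cp(b,b,d)\cp^*(k,a,d).
\]

Let $z_0,\dots,z_l$ be any walk in $U$ from $(a,k,c)$ to $(k,a,d)$. Note that $(yx)^r\in I$ implies $(xy)^{r+1}\in I$. So if a walk of length $i$ in $S$ joins $a$ to an element of $I$, then $a^{i+1}\in I$, and hence $i\ge m$.

Let $i$ be least such that the first entry of $z_i$ lies in $I$. Then $i\ge m$. For $r<i$, all factors of $z_r$ have first entry outside $I$, so they lie in $S\times I\times G_c$. Since $G_c$ is commutative, induction gives $z_i\in I\times I\times\{c\}$. Symmetrically, let $j$ be greatest such that the second entry of $z_j$ lies in $I$. Then $l-j\ge m$ and $z_j\in I\times I\times\{d\}$. The choice of $j$ gives $i\le j$, and $i<j$ if $c\ne d$. Both bounds follow.
\end{proof}

\begin{theorem}\label{tmain}
Let $\K$ be a closed class of epigroups.
\begin{enumerate}
\item If $\K\subseteq\W$ or $\K\subseteq\Q$, then $\delta(\K)\le1$.
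\item Suppose that $\K\not\subseteq\W$, and that $\K\subseteq\Vl$ or $\K\subseteq\Vr$. Then $\delta(\K)=2$ if $\K$ satisfies $x''y''=y''x''$, and $\delta(\K)=3$ otherwise.
\item In all other cases, $\delta(\K)=\infty$.
\end{enumerate}
In particular, $\cp$ is transitive in every member of $\K$ if and only if $\K\subseteq\W$ or $\K\subseteq\Q$.
\end{theorem}
\begin{proof}
We have already seen (1). In case (3), $\K$ has a member $R\notin\Q$ and, by Lemma~\ref{ldeg}, a member $T$ that maps onto $N$. So Lemma~\ref{llong} applies.

For (2), we may assume by duality that $\K\subseteq\Vl$. Let $S\in\K$. If $z=zf$ for some $f\in S$, then $z=z''f=z^\omega zf=z''$. Consequently,
\begin{equation}\label{eleft}
sc\text{ is completely regular for all }s\in S\text{ and all completely regular }c\in S.
\end{equation}
Every product $a=xy$ satisfies $a=x^\omega a\cp ax^\omega$, and so lies within one step of a completely regular element. Distinct $\cp^*$-related elements are products. Hence $\delta(S)\le3$ by Proposition~\ref{pknown}(1).

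Suppose that $S$ satisfies $x''y''=y''x''$, that is, its completely regular elements commute. Let $c=uv$ and $d=vu$ be completely regular, with $u,v\in S$. By \eqref{eleft}, the elements $ud^\omega$ and $vc^\omega$ commute. By Proposition~\ref{pknown}(3),
\[
c=c^\omega uvc^\omega=(ud^\omega)(vc^\omega)=(vc^\omega)(ud^\omega)=d^\omega vud^\omega=d.
\]
The middle step is therefore unnecessary, and $\delta(S)\le2$.

For the lower bounds, take $S\in\K$ with a product $a=xy$ that is not completely regular, and put $I=S^1a^2S^1$. Then $a\notin I$ by Lemma~\ref{lbas}(3). The element $a^2=a''a=(a'')^2$ is completely regular, so $I=I^2$. Also $a\cp ax^\omega=a''x^\omega\in I$. Apply Lemma~\ref{lglue} with $m=1$, $R=S$ and $c=d=a^\omega$. The semigroup $U$ is a union of three subepigroups, so it is a subepigroup and lies in $\K$. Thus $\delta(\K)\ge2$.

If some $R\in\K$ has noncommuting completely regular elements $g,h$, then $c=gh$ and $d=hg$ are distinct, and they are completely regular by \eqref{eleft}. With this choice, Lemma~\ref{lglue} gives $\delta(\K)\ge3$.
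\end{proof}

All five values occur. For a nonabelian group $G$, the smallest closed classes containing $C$, $G$, $P$, $G\times P$ and $G\times C$ have $\delta=0$, $1$, $2$, $3$ and $\infty$, respectively. The last example also shows that tameness is not preserved by direct products.

We can now remove the restriction to epigroups.

\begin{cor}\label{csem}
Let $\K$ be a nonempty class of semigroups closed under isomorphisms, subsemigroups and finite direct products. If all members of $\K$ are periodic, then $\delta(\K)$ is given by Table~\ref{tab}. Otherwise, $\delta(\K)\le1$ if $\K\subseteq\Q$, and $\delta(\K)=\infty$ if $\K\not\subseteq\Q$.
\end{cor}
\begin{proof}
In the periodic case, $\K$ is a closed class of epigroups. Otherwise, $\K$ contains $T=\{c^k:k\ge2\}$ for some $c$ of infinite order. Sending $c^2,c^3,c^5$ to $\alpha,\beta,\gamma$ and all other elements to $0$ defines a homomorphism from $T$ onto $N$. So Lemma~\ref{llong} applies whenever $\K\not\subseteq\Q$.
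\end{proof}

\begin{cor}\label{cvar}
Let $\K$ be a variety of semigroups, a variety of epigroups, or a pseudovariety of finite semigroups. Then $\cp$ is transitive in every member of $\K$ if and only if $\K$ is commutative or $\K\subseteq\W$.
\end{cor}
\begin{proof}
By Theorem~\ref{tmain} and Corollary~\ref{csem}, it suffices to show that every noncommutative $S\in\Q$ has a quotient outside $\Q$. From $a\cdot bc=ab\cdot c$ we obtain the identity $bca=cab$ in $S$, and hence also $abc=bca$. So $xy=abc$ implies $yx=bca=xy$. Thus, if $xy\ne yx$, then $I=S^2\setminus\{xy\}$ contains $S^3$ and is an ideal. In $S/I$ we have $yx=0\cdot0$ and $xy\ne0$, so $S/I\notin\Q$.
\end{proof}

\begin{cor}
Let $\K$ be a quasivariety of semigroups. A single first-order formula defines $\cp^*$ in all members of $\K$ if and only if $\delta(\K)\le3$.
\end{cor}
\begin{proof}
For each $l$, being at distance at most $l$ is a first-order property. This proves sufficiency. If $\delta(\K)>3$, then $\delta(\K)=\infty$ by Corollary~\ref{csem}. Given a formula defining $\cp^*$, compactness would then produce a member of $\K$ with a pair that satisfies the formula but is joined by no walk, which is absurd.
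\end{proof}

\section{Conjugacy in regular semigroups}\label{sreg}

Problem~6.3 of \cite{AKKM} singles out inverse and $E$-unitary inverse semigroups. These classes are closed under regular subsemigroups but not under arbitrary ones, so \S\ref{sclo} does not cover them. Here the answer is different, and it depends only on the index. Our first lemma is a variation on the argument of \cite[Prop.~3]{Ku}.

\begin{lemma}\label{lreg}
Let $S$ be a regular semigroup, $a\in S$ and $m\ge0$. There are $z\in S^1$ and a walk of length $m$ from $a$ to an element $b$ such that $b^k=za^{m+k}$ for all $k\ge1$.
\end{lemma}
\begin{proof}
If $c=cyc$, then $c=c\cdot yc$ is joined in one step to $yc^2$, and $(yc^2)^k=yc^{k+1}$ for all $k\ge1$. Apply this $m$ times, starting from $a$.
\end{proof}

\begin{lemma}\label{lstab}
Let $S$ be a regular semigroup with an element of index greater than $m\ge1$. Then there are a regular subsemigroup $T$ of $S$ or of $S\times S$ and an element $a\in T$ such that $a^m\notin T^1a^{m+1}T^1$.
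\end{lemma}
\begin{proof}
Suppose first that $S$ contains a bicyclic subsemigroup $B=\{q^ip^j:i,j\ge0\}$, where $pq$ is the identity of $B$. The pairs $(q^ip^j,q^kp^l)$ with $i+k=j+l$ form an inverse subsemigroup $T$ of $B\times B$. Right multiplication cannot decrease $i+k$, and left multiplication cannot decrease $j+l$. For $a=(p,q)$, this common value is $r$ at $a^r$. Hence $a^m\notin T^1a^{m+1}T^1$.

Now suppose that $S$ has no bicyclic subsemigroup. Take $T=S$ and an element $a$ for which $c=a^m$ is not completely regular. Suppose that $c\in S^1caS^1$. Choose idempotents $e,f_0$ with $eS=cS$ and $f_0S=caS$. Then $ef_0=f_0$, so $f=f_0e$ is an idempotent of $eSe$ with $fS=caS$. Write $e=sft$ with $s,t\in S^1$, and put $p=esf$ and $q=fte$. Then $p,q\in eSe$ and $pq=e$. If $qp\ne e$, then $p$ and $q$ generate a bicyclic semigroup \cite[Lem.~1.31]{CP}. So $e=qp\in fS$, and hence $c=acw$ for some $w\in S$. Iterating gives $c=c^2w^m$. Dually, $c\in Sc^2$. Thus $c$ is $\mathcal H$-related to $c^2$ and lies in a subgroup, a contradiction.
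\end{proof}

\begin{theorem}\label{treg}
Let $\K$ be a class of regular semigroups, not all commutative, that is closed under isomorphisms, regular subsemigroups and finite direct products. Let $\iota\in\{1,2,\dots,\infty\}$ be the supremum of the indices of the elements of its members. Then
\[
\delta(\K)=2\iota-1.
\]
\end{theorem}
\begin{proof}
For the upper bound, suppose that $\iota$ is finite, and let $a\in S\in\K$. Lemma~\ref{lreg} with $m=\iota-1$ gives an element $b$ with $b=za^\iota=za^{\iota+1}a'=b^2a'$. By Lemma~\ref{lbas}(3), $b$ is completely regular. So every element lies within $\iota-1$ steps of a completely regular one, and $\delta(S)\le2\iota-1$ by Proposition~\ref{pknown}(1).

Let $R\in\K$ be noncommutative, so that $\delta(\K)\ge1$. Then $R$ has distinct completely regular elements $c=xy$ and $d=yx$. This is clear if $R$ is completely regular. If it is not, take an element $x$ that is not completely regular and an inverse $y$ of $x$; then $xy$ and $yx$ are distinct idempotents.

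Let $1\le m<\iota$. By Lemma~\ref{lstab}, there are $T\in\K$ and $a\in T$ with $a^m\notin I=T^1a^{m+1}T^1$. The ideal $I$ is regular, so $I=I^2$. By Lemma~\ref{lreg}, $a$ is joined by a walk to an element of $I$. The semigroup $U$ of Lemma~\ref{lglue} is a union of three regular subsemigroups, so it lies in $\K$. Hence $\delta(\K)\ge2m+1$, which proves the lower bound.
\end{proof}

Commutative regular semigroups are completely regular, so we obtain a converse of Kudryavtseva's theorem.

\begin{cor}
Let $\K$ be a class of regular semigroups closed under isomorphisms, regular subsemigroups and finite direct products. Then $\cp$ is transitive in every member of $\K$ if and only if all members are completely regular. In particular, $\cp$ is transitive throughout a quasivariety of inverse semigroups if and only if it consists of Clifford semigroups.
\end{cor}

\section{Conjugacy in variants}\label{svar}

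The \emph{variant} of a semigroup $S$ at $a\in S$ is the set $S$ with the product $x\circ y=xay$. Primary conjugacy is transitive in all variants of $S$ if $S$ is completely regular \cite[Cor.~4.18]{AKKM}, and more generally if $S^2$ is completely regular \cite{BK}. We show that it is enough for $S^3$ to be completely regular, and that only the analogue of $\Q$ has to be added to obtain a converse.

\begin{prop}\label{pvar}
If every element of $S^3$ is completely regular, then every variant of $S$ lies in $\W$.
\end{prop}
\begin{proof}
Note that $S$ is an epigroup. Let $w=xay$, and write $b\preceq c$ for $b\in S^1cS^1$. Since $w$, $wxa$ and $aw$ are completely regular,
\[
w\preceq w^2\preceq wxa\preceq(wxa)^2\preceq aw\preceq(aw)^2\preceq wa.
\]
By Lemma~\ref{lbas}(2), $w\in waS^1$ and $w\in S^1aw$. As $wa$ and $aw$ are completely regular, it follows that $w\in wawaS=w\circ w\circ S$ and $w\in Sawaw=S\circ w\circ w$. So $w$ is $\mathcal H$-related to $w\circ w$ in the variant at $a$, and hence lies in a subgroup of that variant.
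\end{proof}

\begin{theorem}\label{tvar}
Let $S$ be an epigroup. The following are equivalent:
\begin{enumerate}
\item every element of $S^3$ is completely regular, or $S$ satisfies $xay=uav\implies yax=vau$;
\item $\cp$ is transitive in every variant of every subepigroup of every finite direct power of $S$;
\item $\cp$ is transitive in every variant of every subepigroup of $S^{\times5}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each alternative in (1) passes to direct powers and subepigroups. The first places all variants in $\W$, by Proposition~\ref{pvar}, and the second places them in $\Q$. Thus (1)$\implies$(2)$\implies$(3).

Assume (3), and suppose that both alternatives fail. Choose elements of $S$ with $y_0a_0x_0=u_0a_0v_0$ and $x_0a_0y_0\ne v_0a_0u_0$. Given $x,a,y\in S^{\times4}$, consider the variant at $(a_0,a)$ of
\[
\gen{(x_0,x),\,(y_0,y),\,(u_0,y),\,(v_0,x),\,(a_0,a)}.
\]
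In it, the distinct elements $(x_0a_0y_0,xay)$ and $(v_0a_0u_0,xay)$ are joined by a walk of length $2$, so they are $\cp$-related. As in Lemma~\ref{lkey}, it follows that every divisor of $S^{\times4}$ satisfies
\begin{equation}\label{evar}
\forall_{x,a,y}\ \exists_{s,t\in\gen{x,a,y}}\quad xay=sat=tas.
\end{equation}

We now apply Lemma~\ref{ldiv} with $k=3$. The semigroup $P$ fails \eqref{evar} for $x=a=e$ and $y=n$, and dually $\Pop$ fails it. So $S$ has as a divisor either $C$ or a semigroup $D$ with $D^4=\{0\}$ and $bcd\ne0$ for some $b,c,d\in D$. Let $x,a,y\in S$.

In the first case, apply \eqref{evar} in $S\times C^{\times3}$ to
\[
\bx=(x,n,e,e),\quad\ba=(a,e,n,e),\quad\by=(y,e,e,n).
\]
Since $\bx\ba\by=(xay,n,n,n)$ has weight $3$, the elements $s,t$ are generators. Comparing entries gives $\{s,t\}=\{\bx,\by\}$.

In the second case, apply \eqref{evar} in $S\times D^{\times3}$ to
\[
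\bx=(x,b,0,b),\quad\ba=(a,c,c,c),\quad\by=(y,d,d,0).
\]
Since $\bx\ba\by=(xay,bcd,0,0)$ and $D^4=\{0\}$, the elements $s,t$ are generators. If neither were $\bx$, then the second and third entries of $s\ba t$ would agree. If neither were $\by$, then its second and fourth entries would agree. So again $\{s,t\}=\{\bx,\by\}$.

In both cases, $xay=yax$ for all $x,a,y\in S$. This identity implies the second alternative in (1), a contradiction.
\end{proof}

\begin{cor}
Let $\K$ be a closed class. Then $\cp$ is transitive in all variants of members of $\K$ if and only if $\K$ satisfies $xyz=(xyz)''$ or $\K$ satisfies $xay=uav\implies yax=vau$.
\end{cor}
\begin{proof}
Suppose that $S_1\in\K$ fails the first condition and $S_2\in\K$ fails the second. Since epigroups have idempotents, $S_1\times S_2$ contains copies of $S_1$ and $S_2$, so it fails both. The result now follows from Theorem~\ref{tvar}.
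\end{proof}

\section{Open problems}\label{spro}

Each of our classifications uses direct products. Theorem~\ref{ttame} and Example~\ref{efour} show that more semigroups appear when products are not allowed.

\begin{prob}
Describe the finite semigroups in which $\cp$ is transitive in every subsemigroup, and those in which it is transitive in every divisor.
\end{prob}

One can instead keep products and give up subsemigroups. The equality $\cp\,=\,\cn$ is preserved by homomorphic images and direct products of monoids.

\begin{prob}
Describe the finite monoids $M$ such that $\cp$ is transitive in every homomorphic image of every finite direct power of $M$. Must $\cp$ and $\cn$ coincide in $M$?
\end{prob}

The exponent in Theorem~\ref{tfour} is optimal, but we have not settled the same question for variants.

\begin{prob}
What is the least exponent that can replace $5$ in Theorem~\ref{tvar}?
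\end{prob}

\end{document}
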